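\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\begin{frontmatter}

\title{Localization Length and Exact Transport Laws in a DNA Ladder Model with Long-Range Correlated Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ladder model of double-stranded DNA whose base pairs are generated by the asymmetric modified Bernoulli map with parameters $1\le B_0,B_1<2$. Numerical work has indicated that correlation and asymmetry lengthen the localized states. We prove a formula for both Lyapunov exponents that is exact up to constant factors, uniformly in $B_0$, $B_1$ and the energy. We also prove that almost every sample is exponentially and dynamically localized over the whole spectrum, however slowly the correlation decays. The ensemble average behaves differently. With $B=\max(B_0,B_1)$, the mean conductance decays as a power of the length in the bands of the more persistent base pair. The mean square displacement is bounded for $B<4/3$ and grows as $t^{(3B-4)/(B-1)}$ for $B>4/3$. We obtain the leading term, with its coefficient, for every moment above the critical order.
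\end{abstract}

\end{frontmatter}

\section{Introduction}

Measurements of the current through single DNA molecules \cite{porath} have raised the question of how far an electron can travel along the double helix. The answer depends on the base sequence, and natural sequences can have power-law correlations \cite{peng}. Iguchi described the double strand by a ladder of two sugar-phosphate chains joined by base pairs \cite{iguchi}. Yamada computed the Lyapunov exponents of this ladder for real sequences and for sequences produced by an asymmetric modified Bernoulli map \cite{yamada04,review}. He concluded, from three choices of the map parameters, that correlation and asymmetry both increase the localization length while the larger exponent hardly moves.

The same map has been studied numerically in a single chain \cite{yga,yamada18}. There Yamada found a roughly linear decrease of the Lyapunov exponent as the map parameter $B$ approaches 2, and a saturation of the mean square displacement averaged over $10^2$ to $10^3$ samples \cite{yamada18}. For impurities with independent power-law spacings, Sepehrinia showed in perturbation theory that the exponent is proportional to the impurity density \cite{sep}. For spacings of infinite mean, Falceto and Gopar derived a power-law mean conductance \cite{falceto}, and Cranston {\it et al.} analysed continuum models rigorously \cite{cranston}. Zakeri {\it et al.} found power-law averaged energy profiles in harmonic chains \cite{zakeri}. For a classical particle, Barkai {\it et al.} obtained a superdiffusive lower bound from the rare long gaps between scatterers \cite{barkai}.

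On the mathematical side, Carmona {\it et al.} proved localization for independent binary potentials \cite{ckm}. Localization is also known for random words of bounded length \cite{dss}, for independent non-stationary potentials \cite{gk}, for block factors \cite{dgk} and for uniformly hyperbolic maps with bounded distortion \cite{adz}. Most recently, Pastur and Shamis proved exponential dynamical localization in expectation for Markov and hidden Markov potentials with a spectral gap \cite{ps}. These theorems do not cover the modified Bernoulli sequence, in which a homogeneous stretch of length $N$ has only a power-law small probability. We shall see that the conclusion of Ref.~\cite{ps} is in fact false for it.

In this paper we treat the ladder of Ref.~\cite{yamada04} rigorously in the whole stationary range of the map, at any disorder strength and without a renewal approximation. We (1) determine the dependence of the localization length on correlation and asymmetry, (2) prove localization of all states in almost every sample, and (3) find the exact power laws of the averaged conductance and wave packet spreading. The last result gives a transition at $B=4/3$ that is not seen in the simulations. Unlike the transport in random polymer models \cite{jss}, it occurs although the Lyapunov exponents are positive at every energy.

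Section 2 describes the model and Sect.~3 the structure of the correlated sequences. The theorems and their proofs are in Sect.~4. Section 5 discusses their scope.

\section{Model}

Cell $j\in\mathbb Z$ of each backbone contains a sugar and a phosphate site. As in Refs.~\cite{iguchi,yamada04}, the on-site energies vanish and the backbone hopping integrals alternate between $a$ and $b$. The two sugars of cell $j$ are coupled by $W_{s_j}$, where the letter $s_j\in\{0,1\}$ labels the base pair. The parameters are real, and we assume
\[
ab\ne0,\qquad |a|\ne|b|,\qquad W_0\ne W_1 .
\]
Ref.~\cite{yamada04} takes $a=-1$, $b=-1/2$ and $W_1=W_0/2$.

The sum and the difference of the two backbone amplitudes decouple. For the sum, with sugar amplitude $u_j$ and phosphate amplitude $w_j$, the equation $H\psi=z\psi$ reads
\begin{equation}
aw_j+bw_{j-1}+W_{s_j}u_j=zu_j,\qquad au_j+bu_{j+1}=zw_j. \label{H}
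\end{equation}
The difference channel becomes $-H$ after the change $w_j\to-w_j$. It is therefore enough to study $H$.

Eliminating $w_j$ for $z\ne0$ gives $u_{j+1}+u_{j-1}=x_{s_j}u_j$, with transfer matrices
\[
T_i(z)=\begin{pmatrix}x_i(z)&-1\\1&0\end{pmatrix},\qquad
x_i(z)=\frac{z^2-W_iz-a^2-b^2}{ab}.
\]
For an interval $J=[l,r]$ of cells put $M_J=T_{s_r}\cdots T_{s_l}$, and $M_\emptyset=1$. The same elimination shows that the sugar entries of $(H-z)^{-1}$ are $(z/ab)G(j,k)$, where $G=(\Delta-x_s)^{-1}$ and $(\Delta u)_j=u_{j+1}+u_{j-1}$. The same relation links $G_\Lambda=(\Delta_\Lambda-x_s)^{-1}$, for a finite interval $\Lambda$, to the restriction $H_\Lambda$ of $H$ to the sugars of $\Lambda$ and all adjacent phosphates.

Since $|a|\ne|b|$, the map $u\mapsto(au_j+bu_{j+1})_j$ is invertible on $\ell^2$. By (\ref{H}), $H^{-1}$ is then bounded uniformly in the sequence. We fix
\[
\cE=\{E\in\mathbb R: e_0\le|E|\le e_1\},
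\]
with $e_0>0$ so small and $e_1$ so large that the spectrum always lies in $2e_0\le|E|\le e_1/2$.

The homopolymer made of the letter $i$ has the Lyapunov exponent
\[
\kappa_i(E)=\cosh^{-1}\max\{1,|x_i(E)|/2\}.
\]
It vanishes on the two bands $x_i(E)=2\cos k$, $0\le k\le\pi$, that is, on $E=W_i/2\pm(W_i^2/4+a^2+b^2+2ab\cos k)^{1/2}$. Both bands have the group velocity
\begin{equation}
v_i(k)=\frac{2|ab|\sin k}{|2E-W_i|}=\frac{|ab|\sin k}{(W_i^2/4+a^2+b^2+2ab\cos k)^{1/2}}. \label{v}
\end{equation}

\section{Correlated sequences}

Let $I_0=[0,1/2)$ and $I_1=[1/2,1)$. The asymmetric modified Bernoulli map \cite{aizawa,yamada04} is
\[
f(X)=\begin{cases}X+2^{B_0-1}X^{B_0},&X\in I_0,\\ X-2^{B_1-1}(1-X)^{B_1},&X\in I_1,\end{cases}
\qquad 1\le B_0,B_1<2,
\]
and $s_j=i$ when $f^j(X)\in I_i$. A {\it run} is a maximal stretch of equal letters. We write
\[
B=\max(B_0,B_1),\qquad \alpha=\frac1{B-1}>1 .
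\]
Statements involving $\alpha$ assume $B>1$; for $B=1$ the letters are independent. Positive constants $c,C$ may change from line to line, and $\asymp$ means equality up to such factors.

\subsection{Independent blocks}

The points of $I_0$ that produce exactly $k$ zeros before the first 1 form the interval $I_{0,k}=[y_k/2,y_{k-1}/2)$, where $y_0=1$ and $y_{k-1}=y_k+y_k^{B_0}$. The intervals $I_{1,k}$ are defined symmetrically with $B_1$. We have $y_k\ge y_{k-1}/2$ and
\begin{equation}
y_k\le\frac2{k+2},\qquad \frac1{2-B_0}\le\sum_{k\ge1}y_k\le\frac2{2-B_0}. \label{y}
\end{equation}
The first bound follows from $1/y_k-1/y_{k-1}\ge1/2$. For the second, write $y_k=(y_{k-1}-y_k)y_k^{1-B_0}$ and compare with $\int_0^1y^{1-B_0}dy$. If $B_0>1$, then $y_k^{1-B_0}-y_{k-1}^{1-B_0}\to B_0-1$, so that $y_k\sim((B_0-1)k)^{-1/(B_0-1)}$.

The map $S=f^k$ sends $I_{i,k}$ onto $I_{1-i}$. For $X,Y\in I_{i,k}$,
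\begin{equation}
S'\ge2,\qquad |\log S'(X)-\log S'(Y)|\le24\,|SX-SY|. \label{dist}
\end{equation}
Indeed, on $I_i$ the derivative $f'$ is monotone with values in $[1,3]$, and $f'\ge2$ on $I_{i,1}$. The oscillations of $\log f'$ over the intervals $I_{i,m}$ add up to at most $\log3$. Hence the iterates of $X$ and $Y$ in $I_{i,m}$ are at most $6|I_{i,m}||SX-SY|$ apart. Also $|f''|$ varies by at most a factor 2 on $I_{i,m}$, so $\sum_m|I_{i,m}|\sup_{I_{i,m}}|f''|\le4$. This gives (\ref{dist}).

We now cut the sequence into independent pieces by a known splitting method \cite{lalley,kkm}. Densities refer to normalized Lebesgue measure on $I_0$ or $I_1$. Suppose that the point at the start of a run has a density $h$ with $\log h$ Lipschitz of constant $K$. By (\ref{dist}), its density at the start of the next run, given the run length, has constant $K/2+24$. A pair of runs thus takes $K=144$ to $K=72$, and the resulting density satisfies $h\ge e^{-36}=:2p_*$.

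Start with $X$ uniform in $I_0$. After each run of ones, put a mark with probability $p_*/h(X)$, where $X$ is the current point and $h$ is its density given the earlier runs and marks. Given that history, a mark has probability $p_*$. After a mark, $X$ is uniform. Otherwise its density is $(h-p_*)/(1-p_*)$, which again has $K\le144$. The words between consecutive marks, which we call {\it blocks}, are therefore independent and identically distributed.

Given the history, a run of the letter $i$ has length $\ell=k$ with probability $\asymp|I_{i,k}|$, with absolute constants. In particular,
\begin{equation}
\Pb(\ell>k\mid\text{history})\le Ck^{-\alpha},\qquad \Pb(\ell>k\mid\text{history})\le C/k, \label{tail}
\end{equation}
and the second constant does not depend on $B_0,B_1$. The number of pairs of runs in a block is geometric. If a block is longer than $N$, then for some $m$ its $m$th run is longer than $N/(2m^2)$. Summing over $m$ shows that the block length also has tail at most $CN^{-\alpha}$.

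From now on $\Pb$ and $\Ex$ refer to the stationary, ergodic, two-sided concatenation of independent blocks. By the law of large numbers, this is the statistics seen from a randomly chosen cell of a long orbit, for Lebesgue almost every initial point.

Let $m_i$ be the mean length of the runs of the letter $i$. Then $\nu=1/(m_0+m_1)$ is the number of such runs per cell, and $\rho_i=\nu m_i$ is the fraction of the letter $i$. By (\ref{y}), with absolute constants,
\begin{equation}
m_i\asymp(2-B_i)^{-1}. \label{mi}
\end{equation}
A prescribed succession of runs starts at a given cell with probability $\nu\int\bar h_i$. Here the integral is over the interval of points producing that succession, and $\bar h_i$ is the average of the densities $h$ on $I_i$. This average is again positive and Lipschitz. Hence, with $p_i(N)=\Pb(s_1=\dots=s_N=i)$, the limit
\[
\omega_i=\lim_{N\to\infty}N^{\alpha-1}p_i(N)
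\]
exists, and it is positive exactly when $B_i=B$. The probability that the run through cell 0 has letter $i$ and equals $[-L_-,L_+]$ is
\begin{equation}
\bigl(\alpha(\alpha-1)\omega_i+o(1)\bigr)(L_-+L_+)^{-\alpha-1}\qquad(L_-+L_+\to\infty). \label{central}
\end{equation}

\subsection{Free blocks}

Call a block {\it free} if it is one of the words $0001$, $0011$, $0111$. The {\it skeleton} consists of the positions of all blocks, the list of those that are free, and the letters of all the others. Given the skeleton, the free blocks are independent. Each takes each of its three values with probability at least an absolute constant, since $|I_{i,k}|\ge4^{-k}/2$. Conditioning in order to reach independent non-stationary matrices is also the strategy of Ref.~\cite{dgk}. In our case the frozen stretches are unbounded and have heavy tails.

Let $F(J)$ be the number of free blocks contained in $J$.

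\begin{lem}\label{count}
(a) Given that a run starts at cell 1, and given the history, for $k\ge1$,
\[
\Pb\bigl(F([1,N])<k\bigr)\le e^{-k}+Ck^{1+\alpha}N^{-\alpha}.
\]
The bound $e^{-k}+Ck^2/N$ also holds, with $C$ independent of $B_0,B_1$.

(b) Let $K\ge\alpha$. The probability that $[1,N]$ contains both letters and $F([1,N])<K\log N$ is $O(N^{-\alpha}\log^{1+\alpha}N)$.

(c) There is $f_0>0$ such that, for every $\delta>0$, the following holds with probability at least $1-C_\delta L^{1-\alpha}$. For all $N\ge L$, every interval $J\subset[-N,N]$ with $|J|\ge\delta N$ has $F(J)\ge f_0|J|$.
\end{lem}

\begin{pf}
(a) Two consecutive pairs of runs produce a free block with conditional probability at least $cp_*^2$. So the first $Ck$ runs contain $k$ free blocks, except with probability $e^{-k}$. These runs fit in $[1,N]$ unless one of them is longer than $N/(Ck)$. Now use (\ref{tail}).

(b) The first change of letter comes just after cell $n$ with probability at most $Cn^{-\alpha}$. By (a), the probability in question is at most
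\[
C\sum_{n=1}^{N-1}n^{-\alpha}\bigl(N^{-K}+(N-n)^{-\alpha}\log^{1+\alpha}N\bigr).
\]

(c) The first block starting to the right of cell 0 starts before $N/2$, except with probability $CN^{1-\alpha}$. From there take $\lfloor N/4\bar\ell\rfloor$ blocks, where $\bar\ell$ is the mean block length. A fixed fraction of them is free, except with exponentially small probability.

One of these blocks is longer than $\varepsilon N$ with probability at most $C_\varepsilon N^{1-\alpha}$. The lengths truncated at $y=\varepsilon N$ have total variance $\sigma^2\le CN^{3-r}$, for any fixed $1<r<\min(\alpha,2)$. Bennett's inequality \cite{bennett} bounds the probability of an upward deviation $x=N/4$ of their sum by
\[
(e\sigma^2/xy)^{x/y}\le(C_\varepsilon N^{1-r})^{1/4\varepsilon}.
\]
For small $\varepsilon$ this is $O(N^{1-\alpha})$. Thus $\Pb(F([1,N])<2f_0N)\le CN^{1-\alpha}$ for some $f_0>0$.

For each power of two $N'\ge L$, apply this to the $O(1/\delta)$ intervals of a grid of mesh $\lfloor\delta N'/8\rfloor$ covering $[-N',N']$, and sum over $N'$. If $N\le N'<2N$, at least half of any $J$ in the statement is made up of such intervals. \qed
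\end{pf}

\section{Analytical Result}

We measure lengths in cells; exponents per site are half as large. Let
\[
\gamma(E)=\lim_{N\to\infty}N^{-1}\log\|M_{[1,N]}(E)\|,
\]
which exists almost surely and in the mean. The nonnegative Lyapunov exponents $\gamma_1\ge\gamma_2$ of the ladder are the larger and the smaller of $\gamma(E)$ and $\gamma(-E)$. The localization length is $\xi=1/\gamma_2$.

\begin{thm}\label{T1}
For all $B_0,B_1\in[1,2)$ and $E\in\cE$,
\begin{equation}
\gamma(E)\ge c\nu,\qquad |\gamma(E)-\rho_0\kappa_0(E)-\rho_1\kappa_1(E)|\le C\nu. \label{add}
\end{equation}
Consequently
\begin{equation}
\gamma(E)\asymp\frac{(2-B_0)(2-B_1)+(2-B_1)\kappa_0(E)+(2-B_0)\kappa_1(E)}{4-B_0-B_1}. \label{main}
\end{equation}
All constants are independent of $B_0$, $B_1$ and $E$.
\end{thm}

Since $\cE$ can be enlarged at will and $\gamma(0)=|\log|a/b||$, we have $\gamma_2>0$ at every energy. Formula (\ref{main}) separates the two effects reported in Ref.~\cite{yamada04}. Take $B_0\le B_1$.

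Where the bands of the two homopolymers overlap, $1/\gamma\asymp1/(2-B_1)$. Only the correlation matters there. At a fixed energy with $\kappa_1=0<\kappa_0$, we have $1/\gamma\asymp(2-B_0)/(2-B_1)$. The length is then governed by the asymmetry, and it stays bounded for the symmetric map even as $B\to2$. Where $\kappa_1>0$, it stays bounded for all parameters. So $\gamma_1$ remains of order one whenever one of $\pm E$ lies in a gap of the letter 1, even if $\gamma_2$ tends to zero.

Next, start an electron on a sugar site of cell 0, and let $P_t(j)$ be the probability of finding it in cell $j$ at time $t$. This probability is the same for the ladder and for $H$.

\begin{thm}\label{T2}
Let $1<B<2$. Almost surely the spectrum is pure point, with a basis of exponentially decaying eigenfunctions, and $\sup_tP_t(j)\le C_se^{-c|j|}$ with a sample-dependent $C_s<\infty$. Moreover, for all $L>0$,
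\begin{equation}
\Ex\,\sup_t\sum_{|j|>L}P_t(j)\le CL^{1-\alpha}. \label{ann}
\end{equation}
\end{thm}

For $A\in SL(2,\mathbb C)$ define
\[
\cT(A)=\frac4{2+\operatorname{tr}A^\dagger A}=\frac1{\cosh^2\log\|A\|}\ge\|A\|^{-2}.
\]
We use the two-terminal Landauer conductance $g_N(E)=\sum_\pm\cT(M_{[1,N]}(\pm E))$, in units of $2e^2/h$. In almost every sample $g_N=e^{-2\gamma_2N+o(N)}$. We also put $\mu_q(t)=\Ex\sum_j|j|^qP_t(j)$ for $q>0$.

\begin{thm}\label{T3}
Let $1<B<2$.

(i) Uniformly in $E\in\cE$,
\[
\Ex\,g_N(E)=\sum_{i=0,1}\sum_\pm p_i(N)\,\cT\bigl(T_i(\pm E)^N\bigr)+O(N^{-\alpha}\log^{1+\alpha}N).
\]
Inside a band, $\cT(T_i^N)=(1+\cot^2k\,\sin^2Nk)^{-1}$. Hence $\Ex\,g_N\asymp N^{1-\alpha}$ if $E$ or $-E$ is interior to a band of a letter with $B_i=B$.

(ii) For $q<\alpha-1$, $\mu_q(t)$ is bounded. For $q=\alpha-1$, it tends to infinity and is $O(\log t)$. For $q>\alpha-1$,
\begin{equation}
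\lim_{t\to\infty}\frac{\mu_q(t)}{t^{q+1-\alpha}}=K_q\sum_{i=0,1}\omega_i\int_0^\pi v_i(k)^{q+1-\alpha}\,\frac{dk}\pi>0, \label{mom}
\end{equation}
where, with $\langle u\rangle=\operatorname{dist}(u,2\mathbb Z)$,
\begin{equation}
K_q=\alpha(\alpha-1)\int_0^\infty u^{\alpha-q-2}\Bigl(\langle u\rangle^q-\frac q{q+1}\langle u\rangle^{q+1}\Bigr)du. \label{K}
\end{equation}
\end{thm}

Thus the mean square displacement is bounded for $B<4/3$. For $B>4/3$ it grows as $t^{3-\alpha}=t^{(3B-4)/(B-1)}$. This is subdiffusive below $B=3/2$, diffusive at $B=3/2$ and superdiffusive above. The Fourier series
\[
\langle u\rangle^2-\tfrac23\langle u\rangle^3=\frac{16}{\pi^4}\sum_{n=1,3,\dots}\frac{1-\cos n\pi u}{n^4}
\]
gives, on termwise integration,
\[
K_2=\frac{8\alpha(\alpha-1)}{\pi^\alpha\,\Gamma(4-\alpha)\,|\cos(\pi\alpha/2)|}\sum_{n=1,3,\dots}n^{-1-\alpha}\qquad(1<\alpha<3).
\]
Part (ii) also shows that the exponent in (\ref{ann}) is optimal.

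\subsection{Growth of the transfer matrices}

Let $\cF_J$ be the $\sigma$-field generated by the skeleton and by all letters outside the free blocks contained in $J$. The next lemma uses Furstenberg's unitary representation method \cite{furst}, developed for related problems in Refs.~\cite{svw,goldsheid}. Its advantage here is that the frozen stretches cost nothing, whatever their length. For other bounds free of moment conditions see Ref.~\cite{gouezel}.

\begin{lem}\label{gap}
There is $\beta>0$, independent of $B_0,B_1$, such that for $\operatorname{Re}z\in\cE$, $|\operatorname{Im}z|\le1$ and all $\cF_J$-measurable $A,A'\in SL(2,\mathbb C)$,
\[
\Ex\bigl[\cT(AM_J(z)A')\mid\cF_J\bigr]\le e^{-\beta F(J)}.
\]
\end{lem}

\begin{pf}
The formula $(\pi(A)\phi)(v)=\phi(A^{-1}v)$ defines a unitary representation on $L^2(\mathbb C^2)$. For the normalized Gaussian $\phi_0\propto e^{-|v|^2}$,
\[
(\phi_0,\pi(A)\phi_0)=4/\det\bigl(1+(AA^\dagger)^{-1}\bigr)=\cT(A).
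\]
The conditional mean of $\pi(AM_JA')$ is a product of unitary operators and of $F(J)$ averages over single free blocks. It suffices to bound the norm of one such average by $e^{-\beta}$.

The three free words have the matrices $T_1^2UT_0^2$, where $U$ is the identity or
\[
U_+=T_1T_0^{-1}=\begin{pmatrix}1&d\\0&1\end{pmatrix}
\quad\text{or}\quad
U_-=T_1^{-1}T_0=\begin{pmatrix}1&0\\d&1\end{pmatrix}.
\]
Here $d=z(W_0-W_1)/ab$ is bounded away from zero. Take $\|\phi\|=1$, and put $\varepsilon=\max_\pm\|\pi(U_\pm)\phi-\phi\|$ and $m=\lceil2/|d|\rceil$.

Let $\Omega=\{|v_1|<|v_2|\}$. Since $U_+^m$ shifts $v_1/v_2$ by $md$, the sets $\Omega$, $U_+^m\Omega$ and $U_+^{-m}\Omega$ are disjoint. On each of them $\phi$ has norm at least $\|\phi\|_{L^2(\Omega)}-m\varepsilon$. Hence $\|\phi\|_{L^2(\Omega)}\le3^{-1/2}+m\varepsilon$. Using $U_-$, the same bound holds on the complement of $\Omega$. One of these two norms is at least $2^{-1/2}$, so $\varepsilon\ge1/(8m)$.

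For unit vectors $\phi_n$ and probabilities $q_n$,
\[
\Bigl\|\sum_nq_n\phi_n\Bigr\|^2=1-\sum_{n<n'}q_nq_{n'}\|\phi_n-\phi_{n'}\|^2.
\]
The squared norm of the average is therefore at most $1-c/m^2$. \qed
\end{pf}

We also need to know that a prescribed vector grows almost as fast as the norm. Let $J$ be a finite interval or a right half-line, let $J_y$ consist of its first $y$ cells, and write $M_y=M_{J_y}$. The idea of the proof comes from hyperbolic geometry, where a path passes within logarithmic distance of each point of the geodesic joining its ends.

\begin{lem}\label{vec}
Let $E\in\cE$ and $R\ge2$, and let $v\in\mathbb R^2$ be an $\cF_J$-measurable unit vector. With constants independent of $B_0,B_1$,
\[
\Pb\bigl(\|M_y\|>2R\|M_yv\|\text{ for some }y\mid\cF_J\bigr)
\le C\!\!\sum_{c\log R\le y+1\le|J|}\!\!(y+1)^2e^{-\beta F(J_y)}.
\]
The same holds for the transposed matrices, with $J$ read from right to left.
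\end{lem}

\begin{pf}
Let $\Gamma\ge1$ bound $\|T_i^{\pm1}\|$. Complete $v$ to a positively oriented orthonormal basis $(v,v')$, and put $r_y=\|M_yv'\|/\|M_yv\|$.

Write $M_yv'=\lambda M_yv+w$ with $w\perp M_yv$. Since $\det M_y=1$, we have $\|w\|=1/\|M_yv\|$. Both $r_y$ and $r_{y+1}$ are then within $\Gamma^2\|M_yv\|^{-2}$ of $|\lambda|$, so
\[
r_{y+1}-r_y\le2\Gamma^2\|M_yv\|^{-2}.
\]
On the event in question, $r_y$ rises from 1 to at least $R$. Since $\sum_{y\ge0}(y+1)^{-2}<2$, there is $y$ with $r_y<R$ and $r_{y+1}-r_y\ge R/(4(y+1)^2)$.

Let $A\in SL(2,\mathbb R)$ have the columns $R^{1/2}v$ and $R^{-1/2}v'$. For that $y$,
\[
\|M_yA\|^2\le2R\|M_yv\|^2\le16\Gamma^2(y+1)^2 .
\]
As $R=\|A\|^2\le\Gamma^{2y}\|M_yA\|^2$, this forces $y+1\ge c\log R$. Apply Lemma \ref{gap} and Markov's inequality for each $y$, and sum. The transposed case is identical, because $\cT$ is invariant under transposition. \qed
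\end{pf}

\subsection{Lyapunov exponents and conductance}

{\it Proof of Theorem \ref{T1}.} Free blocks have density at least $cp_*^2\nu$. Lemma \ref{gap} and Jensen's inequality give $2\Ex\log\|M_{[1,N]}\|\ge\beta\,\Ex F([1,N])$. Hence $\gamma\ge c\nu$.

For the second estimate, suppose that a run starts at cell 1 and that the unit vector $v$ is determined by the history. Put $Z=\sup_y\log(\|M_y\|/\|M_yv\|)$ for $J=[1,\infty)$. Apply the second bound of Lemma \ref{count}(a) with $N=2^my_0$ and $k=(2N)^{1/4}$, for $m\ge0$. It shows that $F(J_y)\ge y^{1/4}$ for all $y\ge y_0$, except with probability $Cy_0^{-1/2}$. Lemma \ref{vec} with $2R=e^\zeta$ now gives
\begin{equation}
\Pb(Z>\zeta\mid\text{history})\le C\zeta^{-1/2}, \label{Z}
\end{equation}
uniformly in $B_0,B_1$ and $E$.

Start the sequence at the beginning of a block. Let the $k$th run have length $\ell_k$ and transfer matrix $A_k$, and put $\Pi_k=A_{2n}\cdots A_k$. Consider the loss
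\[
D_k=\log\|\Pi_{k+1}\|+\log\|A_k\|-\log\|\Pi_k\|\ge0 .
\]
First, $D_k\le2\log\|A_k\|\le C\ell_k$. Second, $D_k\le Z$, where $Z$ is taken at the start of run $k+1$ and $v$ is the image direction of the most expanded vector of $A_k$. Integrating (\ref{Z}) up to $C\ell_k$ and using (\ref{tail}), we get
\[
\Ex D_k\le C\,\Ex\ell_k^{1/2}\le C .
\]
Triangularizing $T_i$ gives $\ell\kappa_i\le\log\|T_i^\ell\|\le\ell\kappa_i+\log(C\ell)$. Therefore, if $i_k$ is the letter of the $k$th run,
\[
\Bigl|\Ex\log\|\Pi_1\|-\Ex\sum_{k\le2n}\ell_k\kappa_{i_k}\Bigr|\le Cn .
\]
Divide by $n$. The run lengths are uniformly integrable, so the two terms tend to $\gamma/\nu$ and $m_0\kappa_0+m_1\kappa_1$. This proves (\ref{add}).

The two parts of (\ref{add}) imply $\gamma\asymp\nu+\rho_0\kappa_0+\rho_1\kappa_1$. By (\ref{mi}), this is (\ref{main}). \qed

{\it Proof of Theorem \ref{T3}(i).} The sequences that are constant on $[1,N]$ give the main term. Choose $K\ge\max(\alpha,\alpha/\beta)$. The sequences with $F([1,N])\ge K\log N$ contribute $O(N^{-\alpha})$ by Lemma \ref{gap}. The remaining ones are covered by Lemma \ref{count}(b), since $\cT\le1$. The value of $\cT(T_i^N)$ follows from $T_i^N\sin k=T_i\sin Nk-\sin(N-1)k$. \qed

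\subsection{Localization in a single sample}

Let $\Lambda=[l,r]$ have $2n+1$ cells. We call the skeleton {\it $\delta$-dense} in $\Lambda$ if $F(J)\ge f_0|J|$ for all intervals $J\subset\Lambda$ with $|J|\ge\delta n$.

\begin{lem}\label{green}
For $0<\varepsilon<\beta f_0$ there are $\delta,c,C>0$ with the following property. Fix $E\in\cE$ and a skeleton that is $\delta$-dense in $\Lambda$. With conditional probability at least $1-Ce^{-cn}$, $G_\Lambda(E)$ exists and
\[
|G_\Lambda(j,k)|\le e^{\varepsilon n}/\|M_{[j,k]}\|\qquad\text{for all }j\le k\text{ in }\Lambda .
\]
\end{lem}

\begin{pf}
Put $R=e^{\varepsilon n/10}$, $M=M_\Lambda$ and $\mathbf e=(1,0)^T$. Apply Lemma \ref{vec} to each interval $[j,k]\subset\Lambda$, with $v$ the direction of $M_{[l,j-1]}\mathbf e$. Apply it also to $M^T$ with $v=\mathbf e$. If $\delta$ is a small multiple of $\varepsilon$, all terms in the resulting sums are exponentially small in $n$. So, outside an exponentially unlikely event, both $\|M\mathbf e\|$ and $\|M^T\mathbf e\|$ are at least $\|M\|/2R$, and
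\begin{equation}
\|M\|\ge(2R)^{-3}\|M_{[k+1,r]}\|\,\|M_{[j,k]}\|\,\|M_{[l,j-1]}\| . \label{three}
\end{equation}
By Lemma \ref{gap} we may also assume $\|M\|\ge4R$.

The relation $M_{12}M_{21}=M_{11}M_{22}-1$ gives
\[
\|M\mathbf e\|^2\|M^T\mathbf e\|^2\le4M_{11}^2\|M\|^2+2,
\]
and hence $|M_{11}|\ge\|M\|/(12R^2)$. By Cramer's rule,
\[
|G_\Lambda(j,k)|=|(M_{[l,j-1]})_{11}(M_{[k+1,r]})_{11}/M_{11}|.
\]
By (\ref{three}), this is at most $96R^5/\|M_{[j,k]}\|$. \qed
\end{pf}

{\it Proof of Theorem \ref{T2}.} We use the two-box scheme of von Dreifus and Klein \cite{vdk}, with no induction on scales; compare Refs.~\cite{gerk,jz}. For large $|j|$ let $n=\lfloor|j|/3\rfloor$, $\Lambda=[-n,n]$ and $\Lambda'=j+\Lambda$. Condition on a skeleton that is $\delta$-dense in both boxes, with $\delta$ small enough for the two uses of Lemma \ref{green} below. The letters in $\Lambda$ and $\Lambda'$ are then independent.

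{\it Step 1: non-resonant energies.} Take $\varepsilon_1=\beta f_0/5$. At a fixed energy, Lemma \ref{gap} shows that the transfer matrices of both halves of a box have norm at least $e^{2\varepsilon_1n}$, except with exponentially small probability. By Lemma \ref{green}, the entries of $G$ from the centre to the two ends are then at most $e^{-\varepsilon_1n}$. The total failure probability is at most $Ce^{-c_1n}$.

Choose $0<\varepsilon_2<\min(\varepsilon_1,c_1/6)$. Except with probability $Ce^{-c_1n/2}$, this bound holds in both boxes at all points of a grid in $\cE$ of mesh $e^{-3\varepsilon_2n}$.

Call $E$ {\it resonant} for a box if $G$ does not exist there or $\|G(E)\|>e^{\varepsilon_2n}$. If $E$ is not resonant, the resolvent identity shows that $G(E)$ is within $Ce^{-\varepsilon_2n}$ of its value at the nearest grid point. In a non-resonant box with centre $m$, every solution of (\ref{H}) therefore obeys
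\begin{equation}
|u_m|\le Ce^{-\varepsilon_2n}\bigl(|u_{m-n-1}|+|u_{m+n+1}|\bigr). \label{reg}
\end{equation}

{\it Step 2: double resonances.} An energy resonant for $\Lambda$ lies within $Ce^{-\varepsilon_2n}$ of one of the $4n+3$ eigenvalues of $H_\Lambda$. Replace each eigenvalue by a nearest point of $\cE$. If the energy is also resonant for $\Lambda'$, then at one of these points $G_{\Lambda'}$ does not exist or has norm at least $ce^{\varepsilon_2n}$.

The points are independent of the letters in $\Lambda'$. Lemma \ref{green} with $\varepsilon=\varepsilon_2/2$ gives $\|G_{\Lambda'}\|\le(2n+1)e^{\varepsilon_2n/2}$ at all of them, except with exponentially small probability. Thus, with conditional probability at least $1-Ce^{-c|j|}$,
\begin{equation}
\text{for every }E\in\cE,\ (\ref{reg})\text{ holds for }m=0\text{ or for }m=j. \label{alt}
\end{equation}

{\it Step 3: eigenfunctions.} By Lemma \ref{count}(c) and the Borel--Cantelli lemma, almost surely (\ref{alt}) holds for all large $|j|$. By stationarity the same is true around every other origin.

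Schnol's theorem states that spectrally almost every $E$ admits a nonzero polynomially bounded solution \cite{cl}. Since $E\ne0$, some sugar amplitude is nonzero, and we take its cell as the origin. Then (\ref{reg}) fails at $m=0$ for large $n$. It must hold at $m=j$, so the solution decays exponentially. Hence the spectrum is pure point.

{\it Step 4: dynamics.} Put $Q_j=\sum_\psi|u_0u_j|\le1$, summed over an orthonormal eigenbasis. The second equation of (\ref{H}) gives $\sup_tP_t(j)\le C(Q_j+Q_{j+1})$.

When (\ref{alt}) holds, insert (\ref{reg}) in each term of $Q_j$ and use the Cauchy--Schwarz inequality. This gives $Q_j\le Ce^{-\varepsilon_2n}$, which proves the almost sure bound. It also shows that, on the event of Lemma \ref{count}(c) with $\delta/7$ in place of $\delta$, the conditional mean of $Q_j$ is at most $Ce^{-c|j|}$ for $|j|\ge L/2$. The complementary event has probability at most $CL^{1-\alpha}$, and (\ref{ann}) follows. \qed

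\subsection{Wave packet spreading in the ensemble}

We show that the average is dominated by samples in which the electron starts inside a run of length of order $t$. The first lemma disposes of the other samples. It uses the complex-energy method of Damanik and Tcheremchantsev \cite{dt}. As before, $[-L_-,L_+]$ is the run through cell 0.

\begin{lem}\label{short}
Fix $y>0$ and let $N=\lfloor yt\rfloor$. Then, as $t\to\infty$,
\[
\Ex\Bigl[\mathbf 1_{\{L_-,L_+<N\}}\sum_{|j|>N}P_t(j)\Bigr]=o(t^{1-\alpha}).
\]
\end{lem}

\begin{pf}
Write $e^{-itH}$ as a Cauchy integral over the boundary of $\{\operatorname{Re}z\in\cE,\ |\operatorname{Im}z|\le1/t\}$, with $t\ge1$. On this contour $|e^{-itz}|\le e$ and $\|(H-z)^{-1}\|\le Ct$.

Let $\theta$ and $\varphi$ be the sugar amplitudes of the solutions that are square summable at $-\infty$ and at $+\infty$. Put $\Theta_j=(\theta_{j+1},\theta_j)$ and $\Phi_j=(\varphi_{j+1},\varphi_j)$, normalized by $\|\Theta_{-1}\|=\|\Phi_{-1}\|=1$. The Wronskian $\cW$ has $|\cW|\le1$, and $G(j,k)=\theta_j\varphi_k/\cW$ for $j\le k$. Hence
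\[
\|\Theta_j\|\,\|\Phi_k\|\le Ct|\cW|\qquad(j\le k).
\]
In particular $|\cW|^{-1}\le Ct$ and $\|\Phi_N\|\le Ct|\cW|$.

We also have $\|M_{[0,N]}\|\le C(\|\Theta_N\|+\|\Phi_N\|)/|\cW|$. Multiplying by $\|\Phi_N\|$ gives $\|M_{[0,N]}\|\,\|\Phi_N\|\le Ct^2$. Therefore
\[
|G(0,N)|+|G(0,N+1)|\le Ct^3/\|M_{[0,N]}\| .
\]
Let $\psi$ be the resolvent applied to the initial state, and let $\chi$ project on the cells $j>N$. Then $\chi\psi=(H-z)^{-1}[H,\chi]\psi$, so $\|\chi\psi\|\le Ct^4/\|M_{[0,N]}\|$. Thus
\[
\sum_{j>N}P_t(j)\le Ct^8\oint\|M_{[0,N]}(z)\|^{-2}\,|dz| .
\]
For large $K$, Lemma \ref{gap} shows that the samples with $F([0,N])\ge K\log N$ contribute $O(t^{-\alpha})$. If $L_+<N$, then $[0,N]$ contains both letters, so Lemma \ref{count}(b) covers the others. The sum over $j<-N$ is treated in the same way. \qed
\end{pf}

The second lemma says that the electron moves in a long run like a classical particle between two mirrors. By the {\it walls} we mean the two half-chains lying beyond the extreme sugars of the run. Let $Y(\tau)$ be the position of a particle that starts at 0 with velocity $\pm v_i(k)$ and is reflected elastically at $-l_-$ and $l_+$. The sign and $k\in(0,\pi)$ are chosen uniformly.

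\begin{lem}\label{mirror}
Fix the letter $i$ and two walls without absolutely continuous spectrum. If $t\to\infty$ and $L_\pm/t\to l_\pm\in(0,\infty)$, then the law of $j/t$ under $P_t$ converges weakly to that of $Y(1)$.
\end{lem}

\begin{pf}
Fix $\lambda>0$, and put $\eta=\lambda/2t$ and $z=E+i\eta$. Parseval's identity gives
\begin{equation}
\lambda\int_0^\infty e^{-\lambda\tau}P_{\tau t}(j)\,d\tau=\frac\eta\pi\int\bigl(|u_j|^2+|w_j|^2\bigr)dE, \label{pars}
\end{equation}
where $u_j=(z/ab)G(0,j)$ and $w_j=(au_j+bu_{j+1})/z$.

Write $x_i(z)=\zeta+\zeta^{-1}$ with $|\zeta|<1$. Inside the run, $\varphi_j\propto\zeta^j+r_+\zeta^{2L_+-j}$ and $\theta_j\propto\zeta^{-j}+r_-\zeta^{2L_-+j}$. So for $0\le j\le L_+$,
\begin{equation}
G(0,j)=\frac{(\zeta^j+r_+\zeta^{2L_+-j})(1+r_-\zeta^{2L_-})}{(\zeta-\zeta^{-1})(1-r_+r_-\zeta^{2L_-+2L_+})}, \label{refl}
\end{equation}
and symmetrically for $j<0$. Here $r_+=(\zeta-m)/(m-\zeta^{-1})$ with
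\[
m=\varphi_{L_++1}/\varphi_{L_+}=-(a/b)\bigl(1+zh(z)\bigr),
\]
where $h$ is the diagonal resolvent element of the right wall at its first site. The formula for $r_-$ has $a$ and $b$ interchanged.

As the wall has no absolutely continuous spectrum, $h(E+i0)$ is finite and real for almost every $E$ \cite{cl}. Hence $r_\pm$ tend to limits of modulus one almost everywhere in the bands. Along any sequence $t\to\infty$, Egorov's theorem gives a compact set $\mathcal K$ in the interior of the bands, of nearly full measure, on which the convergence is uniform.

On $\mathcal K$, for $d=O(t)$,
\[
\zeta^d=e^{\pm ik(E)d}\,e^{-\lambda d/(2tv_i)}(1+o(1)),
\]
with a fixed sign on each band. The denominator of (\ref{refl}) can thus be expanded in a uniformly convergent geometric series. The result is a sum over the reflected paths from 0 to $j$. A path of length $d$ contributes $\zeta^d/(\zeta-\zeta^{-1})$ times its reflection coefficients.

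Let $j/t\to y\in(-l_-,l_+)$. Except for finitely many $y$, different paths have different limits of $d/t$. Their cross terms in the integral over $\mathcal K$ tend to zero by the Riemann--Lebesgue lemma.

For the diagonal terms we use $|a+be^{ik}|^2=E^2-W_iE$ and (\ref{v}). One path contributes to (\ref{pars}), up to a factor $1+o(1)$, the integrand
\[
\frac\eta\pi\,\frac{E(2E-W_i)}{4a^2b^2\sin^2k}\,e^{-\lambda d/(tv_i)}\,|dE|
=\frac1t\,\frac E{2E-W_i}\,\frac\lambda{2v_i}\,e^{-\lambda d/(tv_i)}\,\frac{dk}\pi .
\]
The positive factors $E/(2E-W_i)$ of the two bands add up to one. Letting $\mathcal K$ exhaust the bands, we find that the lower limit of $t$ times (\ref{pars}) is at least
\[
\int_0^\pi\frac{dk}\pi\,\frac\lambda{2v_i}\sum_{\rm paths}e^{-\lambda d_\infty/v_i},\qquad d_\infty=\lim d/t .
\]
This is the density at $y$ of $Y(\tau)$, averaged over $\tau$ with the weight $\lambda e^{-\lambda\tau}$. It has total mass one, and so does (\ref{pars}). The lower bound therefore implies convergence of the time-averaged distributions.

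It remains to remove the time average. For a bounded Lipschitz function $\phi$, the commutator of $H$ with multiplication by $\phi(j/t)$ has norm $O(1/t)$. So the functions $\tau\mapsto\sum_j\phi(j/t)P_{\tau t}(j)$ are uniformly bounded and uniformly Lipschitz. Their Laplace transforms converge to the classical one for every $\lambda>0$. By the Arzel\`a--Ascoli theorem and the uniqueness of the Laplace transform, they converge at each $\tau$, in particular at $\tau=1$. \qed
\end{pf}

{\it Proof of Theorem \ref{T3}(ii).} Boundedness for $q<\alpha-1$ follows from (\ref{ann}). For the other cases put
\[
\Psi_t(y)=t^{\alpha-1}\,\Ex\sum_{|j|>yt}P_t(j),\qquad
\mu_q(t)=t^{q+1-\alpha}\int_0^\infty qy^{q-1}\Psi_t(y)\,dy .
\]

We first check that Lemma \ref{mirror} can be averaged over the walls. By (\ref{dist}), all iterates of $S$ have uniformly bounded distortion. The probability of a succession of runs is therefore comparable to the product of the probabilities of its left part, its central run and its right part. So the law of the walls given $(i,L_-,L_+)$ is at most a constant times their law given $(i,0,0)$.

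Under the latter law the walls almost surely have no absolutely continuous spectrum. This follows from Theorem \ref{T2}, because cutting bonds is a finite-rank perturbation and preserves the absolutely continuous spectrum. By bounded convergence, Lemma \ref{mirror} holds after averaging.

Now use Lemma \ref{short} when $L_\pm<\lfloor yt\rfloor$, and (\ref{central}) with Lemma \ref{mirror} otherwise. The weight $(l_-+l_+)^{-\alpha-1}$ is integrable away from the origin, and $Y(1)$ has no atoms. Dominated convergence gives
\begin{equation}
\Psi_t(y)\to\alpha(\alpha-1)\sum_i\omega_i\int_0^\infty\!\!\int_0^\infty
\frac{\operatorname{Prob}(|Y(1)|>y)}{(l_-+l_+)^{\alpha+1}}\,dl_-\,dl_+ . \label{psi}
\end{equation}

By (\ref{ann}), $\Psi_t(y)\le Cy^{1-\alpha}$. Since $e^{\pm j}He^{\mp j}$ is bounded, we also have $\sum_je^{\pm2j}P_t(j)\le e^{Ct}$, so the values of $y$ beyond a fixed constant contribute $o(1)$. For $q>\alpha-1$ we may thus integrate (\ref{psi}) against $qy^{q-1}$. This replaces the probability by the mean of $|Y(1)|^q$.

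Fix the speed $v$ and the length $l=l_-+l_+$, and let $d=l\langle v/l\rangle$. The motion has period $2l$ in the distance travelled, so it is equivalent to travelling the distance $d\le l$ in one of the two directions. Starting points of total length $l-d$ give $|Y(1)|=d$. The others meet a wall, and their displacement is uniform on $(-d,d)$. The integral of $|Y(1)|^q$ over the starting point is therefore
\[
(l-d)d^q+\frac{d^{q+1}}{q+1}.
\]
Multiply by $l^{-\alpha-1}$, integrate over $l$ and substitute $u=v/l$. This yields (\ref{mom}) and (\ref{K}).

For $q=\alpha-1$ the integral (\ref{K}) diverges, so $\mu_q(t)\to\infty$ by Fatou's lemma. The bound $O(\log t)$ follows by integrating (\ref{ann}) over $1\le L\le Ct$. \qed

\section{Summary and Discussion}

For the DNA ladder with the asymmetric modified Bernoulli sequence, Eq.~(\ref{main}) gives the localization length up to constant factors throughout the stationary range. Correlation controls it where the bands of the two homopolymers overlap. Asymmetry controls it where only the more persistent homopolymer conducts. Almost every sample is localized at all energies. The averaged conductance and the higher averaged moments nevertheless follow power laws, which come from a single long run.

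The proofs also apply to the single chain with on-site energies $W_{s_j}$. One sets $x_i=z-W_i$ and $v_i=2\sin k$, takes for $\cE$ an interval around the spectrum, and omits the phosphate sites. This clarifies the saturation observed in Ref.~\cite{yamada18}. By Theorem \ref{T2}, the average over any fixed finite set of samples stays bounded. By Theorem \ref{T3}, the full ensemble average for the map $f$ diverges as soon as $B\ge4/3$. This includes part of the range $B<3/2$, in which the power spectrum of the sequence is white at low frequency.

Some questions remain. The constants in Theorem \ref{T1} are far from optimal, so the theorem gives scaling laws and does not imply monotonicity in $B_0$ or $B_1$. We have not shown that the decay rate of each eigenfunction equals $\gamma$ at its energy. The three-chain model of Ref.~\cite{yamada04} needs a separate treatment. If its central chain is coupled equally to both backbones, the difference channel does not see the sequence and has extended states. Finally, our results concern the model sequence at zero temperature, and we make no claim about particular genomes.

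\end{document}
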